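\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bO}{\bar\Omega}
\newcommand{\dO}{\partial\Omega}
\newcommand{\PV}{\mathrm{P.V.}\!}
\newcommand{\DSR}{(-\Delta)^s_{\mathrm{SR}}}
\newcommand{\HSR}{\mathcal{H}^s_{\mathrm{SR}}}
\newcommand{\DT}{\mathfrak{D}_T}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the anomalous diffusion limit\\ with specular reflection}
\author{Claude}
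\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cesbron proved that the fractional Vlasov--Fokker--Planck equation with specular reflection, in a half-space or a ball, converges to a non-local heat equation whose jumps follow billiard trajectories. His proof rests on second-derivative estimates for the billiard flow near the grazing set. We give a proof that needs no estimate on the derivatives of the flow. We first take a weak limit of the deviation from equilibrium at large velocities, and then compute this limit from a linear ordinary differential equation. The same differential equation shows that the macroscopic density has finite energy, which identifies it without any study of its boundary behaviour. One argument covers all $s\in(0,1)$, half-spaces, balls and all smooth strongly convex domains.
\end{abstract}

\tableofcontents

\section{Introduction}

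A fractional diffusion moves by jumps, and there are many ways to decide what happens when a jump meets a wall. Kinetic theory offers a way to choose: one prescribes how a particle is reflected and lets the macroscopic limit select the operator. Cesbron \cite{C} did this for specular reflection. The aim of this paper is to give a simpler proof of his theorem.

Let $s\in(0,1)$ and $T>0$. Let $\Omega\subset\RR^d$ be a smooth domain with outward unit normal $n$, and set $\mathcal R_xv=v-2(v\cdot n(x))n(x)$ for $x\in\dO$. The rescaled fractional Vlasov--Fokker--Planck equation with specular reflection is
\begin{equation}\label{eq:kin}
\left\{\begin{aligned}
&\eps^{2s-1}\pa_tf^\eps+v\cdot\na_xf^\eps=\frac1\eps\Big(\na_v\cdot(vf^\eps)-(-\Delta_v)^sf^\eps\Big)&&\text{in }Q_T,\\
&f^\eps(0,x,v)=f_{in}(x,v)&&\text{for }x\in\Omega,\\
&f^\eps(t,x,v)=f^\eps(t,x,\mathcal R_xv)&&\text{for }x\in\dO,
\end{aligned}\right.
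\end{equation}
where $Q_T=(0,T)\times\Omega\times\RR^d$. It describes particles subject to friction and to a $2s$-stable noise. We study the limit in which the Knudsen number $\eps$ tends to $0$.

In the whole space, fractional diffusion limits of linear Boltzmann equations were obtained by Mellet, Mischler and Mouhot \cite{MMM}. Mellet \cite{M} recovered them with test functions that solve an auxiliary problem. For the fractional Fokker--Planck operator, Cesbron, Mellet and Trivisa \cite{CMT} found the explicit test function $\psi(t,x+\eps v)$. In \cite{C}, the point $x+\eps v$ is replaced by the endpoint $\eta(x,\eps v)$ of a billiard trajectory. One must then control the fractional Laplacian in $v$ of $\psi(t,\eta(x,v))$. For the ball, this is done in \cite[Appendix A]{C} by computing the Hessian of $\eta$ and integrating its singularity at the grazing set.

The same limit operator was later derived from a linear Boltzmann equation in \cite{C2}. There the Hessian bound is part of the definition of an admissible domain, and for the ball it is quoted from \cite{C}. Diffusive reflection leads to other operators; see Cesbron, Mellet and Puel \cite{CMP} and B\'ethencourt and Fournier \cite{BF}. Herda, Pegon and Tristani \cite{HPT} prove decay estimates for \eqref{eq:kin} that are uniform in $\eps$, but do not study the limit. We know of no earlier proof of the specular limit in a ball that avoids the Hessian bound.

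\subsection{Preliminaries on the Fokker--Planck operator and on billiards}

We write $c=c_{d,s}$ for the constant such that
\[
(-\Delta)^sg(v)=c\,\PV\int_{\RR^d}\frac{g(v)-g(v+w)}{|w|^{d+2s}}\dd w
\]
has symbol $|\xi|^{2s}$. The normalised solution of $\na\cdot(vF)=(-\Delta)^sF$ is the stable density given by $\hat F(\xi)=e^{-|\xi|^{2s}/2s}$. It is smooth, positive and radial, and by \cite[Theorem 2.1]{BG},
\begin{equation}\label{eq:tail}
\lim_{|v|\to\infty}|v|^{d+2s}F(v)=\kappa:=\frac c{2s}.
\end{equation}
We also have $|\na F|\le CF$. This follows from \eqref{eq:tail} and the identity $\na F(v)=-2\pi vF_{d+2}(|v|)$ for radial Fourier transforms, where $F_{d+2}$ is the equilibrium in dimension $d+2$. We write $L^2_\mu$ for the $L^2$ space with weight $\mu$.

Throughout, $\Omega$ is a half-space, a ball, or a \emph{strongly convex} domain, meaning a smooth bounded convex domain with positive principal curvatures. Let $M=\Omega\times\Sph$, with the measure $\mathrm dx\dd\omega$. For $(x,\omega)\in M$, let $\Phi_\ell(x,\omega)$ be the position and direction at time $\ell$ of a particle that leaves $x$ with velocity $\omega$, moves in straight lines and is specularly reflected on $\dO$. We use the following property.
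\begin{itemize}
\item[(B)] Each trajectory is defined for all $\ell\in\RR$. Its reflections are transversal, and there are finitely many in any bounded time interval.
\end{itemize}
Transversality follows from convexity. In a half-space there is at most one reflection, and in a ball all the chords of a trajectory have the same length. For other strongly convex domains, (B) is proved in \cite{H} and \cite[Lemma 1.3.17]{SV}.

For $w=\ell\omega$ with $\ell=|w|$, the function $\eta(x,w)$ of \cite{C} is the position component of $\Phi_\ell(x,\omega)$. The \emph{specular diffusion operator} and its bilinear form, both introduced in \cite{C}, are
\begin{align*}
\DSR\psi(x)&=c\,\PV\int_{\RR^d}\frac{\psi(x)-\psi(\eta(x,w))}{|w|^{d+2s}}\dd w,\\
\cE(u,\psi)&=\frac c2\iint_{\Omega\times\RR^d}\frac{\big(u(x)-u(\eta(x,w))\big)\big(\psi(x)-\psi(\eta(x,w))\big)}{|w|^{d+2s}}\dd x\dd w.
\end{align*}
The energy space is $\HSR(\Omega)=\{u\in L^2(\Omega):\cE(u,u)<\infty\}$.

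\subsection{Main results}

We call a function $\phi$ \emph{specular} if $\phi(x,v)=\phi(x,\mathcal R_xv)$ for $x\in\dO$. A \emph{kinetic test function} is a specular $\phi\in C_c^\infty([0,T)\times\bO\times\RR^d)$.

\begin{defi}\label{def:weak}
A weak solution of \eqref{eq:kin} is a function $f^\eps\in L^2_{t,x}H^s_v(Q_T)$ such that, for every kinetic test function $\phi$,
\begin{equation}\label{eq:weak}
\iiint_{Q_T}f^\eps\cA_\eps\phi+\iint_{\Omega\times\RR^d}f_{in}\,\phi(0,\cdot,\cdot)=0,
\end{equation}
where $\cA_\eps\phi=\pa_t\phi+\eps^{-2s}\big(\eps v\cdot\na_x\phi-v\cdot\na_v\phi-(-\Delta_v)^s\phi\big)$.
\end{defi}

We impose no sign condition. Every weak solution in the sense of \cite[Definition 1.2]{C} is one in this sense. We set $\rho^\eps=\int f^\eps\dd v$ and $\rho_{in}=\int f_{in}\dd v$.

Let $\DT$ be the set of $\psi\in C^\infty([0,T]\times\bO)$ such that $\psi(T,\cdot)=0$ and $\psi,\pa_t\psi,\na_x\psi\in L^2$. If $s\ge1/2$ we also require that $D_x^2\psi\in L^2$ and that $n\cdot\na_x\psi=0$ on $\dO$. The integrability conditions are automatic in a bounded domain. In the half-space they give a meaning to the integrals below.

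\begin{thm}\label{thm:main}
Let $\Omega$ be a half-space, a ball or a strongly convex domain. Let $s\in(0,1)$ and $f_{in}\in L^2_{F^{-1}}(\Omega\times\RR^d)$. As $\eps\to0$, the weak solution $f^\eps$ of \eqref{eq:kin} converges weakly-$*$ in $L^\infty(0,T;L^2_{F^{-1}}(\Omega\times\RR^d))$ to $\rho(t,x)F(v)$, where for all $\psi\in\DT$
\begin{equation}\label{eq:main}
\iint_{(0,T)\times\Omega}\rho\,\big(\pa_t\psi-\DSR\psi\big)+\int_\Omega\rho_{in}\,\psi(0,\cdot)=0.
\end{equation}
\end{thm}

\begin{thm}\label{thm:wp}
For the same $\Omega$ and $s$, and for every $u_{in}\in L^2(\Omega)$, there is a unique $u\in L^2(0,T;\HSR(\Omega))$ such that for all $\psi\in\DT$
\begin{equation}\label{eq:var}
\iint_{(0,T)\times\Omega}u\,\pa_t\psi+\int_\Omega u_{in}\,\psi(0,\cdot)=\int_0^T\cE(u,\psi)\dd t.
\end{equation}
The density $\rho$ of Theorem \ref{thm:main} is this solution for $u_{in}=\rho_{in}$.
\end{thm}

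For half-spaces and balls these are Theorems 1.5 and 1.6 of \cite{C}. The case of other strongly convex domains is left open there.

The idea is to let $\eps\to0$ \emph{before} following the trajectories. In the variable $w=\eps v$, the deviation of $f^\eps/F$ from $\rho^\eps$ has a weak limit $r$. The pair $(\rho,r)$ satisfies an identity in which $\eps$ no longer appears (Lemma \ref{lem:limit}). We insert two test functions in it.
\begin{itemize}
\item The first vanishes near $w=0$ and is transported by the billiard flow. It gives a formula for $r$ in terms of $\rho$. This is an identity in $L^2$, so it is enough to transport functions supported inside $\Omega$, and these stay away from the grazing set.
\item The second is $\psi(t,x)$ times a radial cutoff near $w=0$. It is specular for any $\psi$, does not involve the flow, and gives \eqref{eq:main}.
\end{itemize}

Several ingredients are borrowed. Taking a weak limit of the remainder is the classical route to ordinary diffusion limits; see for instance \cite{DGP}. The role of velocities of size $1/\eps$ is known from \cite{MMM,M}. In the whole space, a corrector solving a stationary transport equation appears in \cite{BMP}, and a limit profile in a rescaled velocity is used in \cite{BM}. The use of test functions transported by the billiard flow comes from \cite{C}. Our contribution is to compute $r$ by duality after the limit has been taken, and to deduce from it both \eqref{eq:main} and the finiteness of the energy of $\rho$.

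Section \ref{sec:apriori} proves the standard a priori estimate. Section \ref{sec:SR} proves \eqref{eq:main} for every limit point of $(f^\eps)$. Section \ref{sec:wp} proves Theorem \ref{thm:wp} and shows that there is only one limit point. Existence and uniqueness for \eqref{eq:kin} at fixed $\eps$ are taken for granted in \cite{C}. Here existence comes with the a priori estimate, and uniqueness is proved for completeness in Appendix \ref{app}. No result of \cite{C} is used.

\section{A priori estimates}\label{sec:apriori}

For a function $g$ of $v$, define
\[
\Gamma(g)(v)=\frac c2\int_{\RR^d}\frac{|g(v+w)-g(v)|^2}{|w|^{d+2s}}\dd w,\qquad\cD(g)=\int_{\RR^d}\Gamma(g)F\dd v.
\]
The following Poincar\'e inequality is known \cite{Chen,GI}. We recall the usual semigroup proof.

\begin{lemma}\label{lem:poincare}
If $g\in L^2_F(\RR^d)$ and $\bar g=\int gF$, then $\int|g-\bar g|^2F\le s^{-1}\cD(g)$.
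\end{lemma}

\begin{proof}
By truncation we may assume that $g$ is bounded. Let $P_\tau=e^{-\tau(-\Delta)^s}$ and $\tau_0=1/(2s)$, so that $P_{\tau_0}u(0)=\int uF$. The function $\tau\mapsto P_\tau[(P_{\tau_0-\tau}g)^2](0)$ goes from $\bar g^2$ to $\int g^2F$ on $[0,\tau_0]$. Its derivative is $2P_\tau[\Gamma(P_{\tau_0-\tau}g)](0)$. Jensen's inequality gives $\Gamma(P_\sigma g)\le P_\sigma\Gamma(g)$, so this derivative is at most $2\cD(g)$.
\end{proof}

\begin{prop}\label{prop:apriori}
For $f_{in}\in L^2_{F^{-1}}(\Omega\times\RR^d)$, equation \eqref{eq:kin} has a unique weak solution. It satisfies, with $C$ depending only on $s$,
\begin{equation}\label{eq:apriori}
\|f^\eps\|_{L^\infty(0,T;L^2_{F^{-1}})}+\eps^{-s}\|f^\eps-\rho^\eps F\|_{L^2_{F^{-1}}(Q_T)}\le C\|f_{in}\|_{L^2_{F^{-1}}}.
\end{equation}
\end{prop}

\begin{proof}
Uniqueness is in Appendix \ref{app}. For the rest we use the duality method of J.-L.~Lions, as in \cite{Car}, so that the energy computation is made on test functions only.

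Let $\phi$ be a kinetic test function. We have $\phi(-\Delta_v)^s\phi=\frac12(-\Delta_v)^s\phi^2+\Gamma(\phi)$, and the equation for $F$ gives $\int F\,(v\cdot\na_v+(-\Delta_v)^s)\phi^2\dd v=0$. Moreover $\iint F\,v\cdot\na_x\phi^2=0$, because $F\phi^2$ is specular. Hence
\begin{equation}\label{eq:energy}
\|\phi(t)\|^2_{L^2_F}+2\eps^{-2s}\int_t^T\!\!\int_\Omega\cD(\phi)=-2\int_t^T\!\!\iint F\phi\,\cA_\eps\phi.
\end{equation}
On $L^2_F(Q_T)$ define
\[
N(g)^2=\|g\|^2_{L^\infty(0,T;L^2_F)}+2\eps^{-2s}\int_0^T\!\!\int_\Omega\cD(g),\qquad N^*(q)=\sup_{N(g)\le1}\iiint Fgq.
\]
Since $N(\mathbf 1_{(t,T)}\phi)\le N(\phi)$, identity \eqref{eq:energy} gives $N(\phi)\le4N^*(\cA_\eps\phi)$. The linear form $\cA_\eps\phi\mapsto-\iint f_{in}\phi(0)$ is therefore well defined and bounded by $KN^*$, where $K=4\|f_{in}\|_{L^2_{F^{-1}}}$. Extend it to $L^2_F(Q_T)$ by the Hahn--Banach theorem. As $N^*\le\sqrt T\|\cdot\|_{L^2_F}$, the extension is represented by some $g\in L^2_F(Q_T)$. The set $\{N\le1\}$ is convex and symmetric, and it is closed by Fatou's lemma. So $N(g)\le K$ by the bipolar theorem.

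The function $f^\eps=Fg$ satisfies \eqref{eq:weak}, and \eqref{eq:apriori} follows from Lemma \ref{lem:poincare}. Finally $f^\eps\in L^2_{t,x}H^s_v$, because $|\na F|\le CF$ gives, for $|w|\le1$,
\[
|f^\eps(v+w)-f^\eps(v)|\le F(v)|g(v+w)-g(v)|+C|w|\,|f^\eps(v+w)|.\qedhere
\]
\end{proof}

By \eqref{eq:apriori} and the Cauchy--Schwarz inequality, $\rho^\eps$ is bounded in $L^\infty(0,T;L^2(\Omega))$. Every sequence $\eps\to0$ thus has a subsequence along which
\begin{equation}\label{eq:cv}
\rho^\eps\overset*\rightharpoonup\rho\ \text{ in }L^\infty(0,T;L^2),\qquad f^\eps\overset*\rightharpoonup\rho F\ \text{ in }L^\infty(0,T;L^2_{F^{-1}}).
\end{equation}
We fix such a subsequence from now on.

\section{Specular reflection}\label{sec:SR}

In polar coordinates $w=\ell\omega$, the transport and friction terms of $\cA_\eps$ involve the vector field
\[
X=w\cdot\na_x-w\cdot\na_w=\ell\,(\omega\cdot\na_x-\pa_\ell).
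\]

\subsection{Auxiliary problem}

We need a supply of smooth specular solutions of $X\phi=0$ away from $w=0$. For a function $h$ on $M$, put $U_\ell h=h\circ\Phi_\ell$. For fixed $\ell$ this is defined almost everywhere: by (B), on each chord only finitely many starting points are at the boundary at time $\ell$.

\begin{lemma}\label{lem:flow}
\emph{(i)} If $h\in C_c^\infty(M)$, then $(\ell,x,\omega)\mapsto U_\ell h(x,\omega)$ extends to a smooth specular function on $\RR\times\bO\times\Sph$. It has compact support for bounded $\ell$, and $\pa_\ell U_\ell h=\omega\cdot\na_xU_\ell h$.

\emph{(ii)} $(U_\ell)_{\ell\in\RR}$ is a strongly continuous unitary group on $L^2(M)$.
\end{lemma}

\begin{proof}
(i) Call $(x,\omega)$ \emph{grazing} if $x\in\dO$ and $\omega\cdot n(x)=0$. A non-grazing boundary state $(x,\omega)$ lies on the trajectory of an interior state, and $(x,\mathcal R_x\omega)$ has the same trajectory. Set $U_\ell h(z)=0$ if $z$ is grazing, or if its trajectory is at the boundary at time $\ell$. This extension is specular.

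Fix $\ell_0$ and a non-grazing state $z_0$. By (B) and the implicit function theorem, the times and points of the successive reflections depend smoothly on $z$ near $z_0$. For $(\ell,z)$ near $(\ell_0,z_0)$ there are then two cases. If $\ell_0$ is not a reflection time, $\Phi_\ell(z)$ is a smooth function of $(\ell,z)$ with values in $M$. If it is, $\Phi_\ell(z)$ is close to one of the two boundary states of that reflection, so $U_\ell h(z)=0$. In both cases $U_\ell h(z)$ is smooth and $\Phi_\ell(z)$ stays away from the grazing set.

By compactness, for each $L$ the states $\Phi_\ell(z)$ with $z\in\operatorname{supp}h$ and $|\ell|\le L$ remain at a positive distance from the grazing set. So $U_\ell h$ vanishes near that set for $|\ell|\le L$, and it is smooth everywhere. The support is bounded because the speed is $1$. The equation follows from $\Phi_{\ell+\tau}(x,\omega)=\Phi_\ell(x+\tau\omega,\omega)$, valid for $x\in\Omega$ and small $\tau$.

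(ii) This is Liouville's theorem. For $h\in C_c^\infty(M)$, part (i) gives
\[
\frac{\mathrm d}{\mathrm d\ell}\int_MU_\ell h=\int_{\dO}\int_{\Sph}(\omega\cdot n)\,U_\ell h=0.
\]
So the flow preserves the measure. Strong continuity follows from (i) by density.
\end{proof}

We regard functions of $x$ as functions on $M$, so that $U_\ell\psi(x,\omega)=\psi(\eta(x,\ell\omega))$. The next lemma gives a meaning to \eqref{eq:main}.

\begin{lemma}\label{lem:op}
For $\psi\in\DT$, the integral in $\ell$ in
\[
\DSR\psi=c\int_0^\infty\Big(\int_{\Sph}(\psi-U_\ell\psi)\dd\omega\Big)\frac{\mathrm d\ell}{\ell^{1+2s}}
\]
converges absolutely in $L^2((0,T)\times\Omega)$.
\end{lemma}

\begin{proof}
The inner integral is bounded in $L^2$, so only small $\ell$ matters. Differentiating $\psi$ along one trajectory gives
\begin{equation}\label{eq:taylor}
U_\ell\psi-\psi=\int_0^\ell U_\tau(\omega\cdot\na\psi)\dd\tau.
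\end{equation}
This is $O(\ell)$ in $L^2$, which suffices if $s<1/2$. If $s\ge1/2$, the Neumann condition says that $\omega\cdot\na\psi$ does not jump at reflections. We may then differentiate once more:
\[
U_\ell\psi-\psi=\ell\,\omega\cdot\na\psi+\int_0^\ell(\ell-\tau)\,U_\tau(\omega\cdot D^2\psi\,\omega)\dd\tau.
\]
The first term has mean zero in $\omega$, and the second is $O(\ell^2)$ in $L^2$.
\end{proof}

\subsection{Macroscopic limit}

We first let $\eps\to0$ with a fixed test function of $(t,x,w)$. Let $m(w)=\kappa|w|^{-d-2s}$.

\begin{lemma}\label{lem:limit}
There is $r\in L^2_m(Q_T)$ such that, for every kinetic test function $\phi(t,x,w)$,
\begin{multline}\label{eq:limit}
\iint\rho\,\big[\pa_t\phi-(-\Delta_w)^s\phi\big](t,x,0)\dd x\dd t+\int\rho_{in}\,\phi(0,x,0)\dd x\\
+\iint\PV\int(\rho+r)\,X\phi\;m\dd w\dd x\dd t=0.
\end{multline}
\end{lemma}

\begin{proof}
Define $r^\eps$ and $m_\eps$ by
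\[
f^\eps(t,x,v)=F(v)\big(\rho^\eps(t,x)+r^\eps(t,x,\eps v)\big),\qquad m_\eps(w)=\eps^{-d-2s}F(w/\eps).
\]
By \eqref{eq:tail}, $m_\eps\le Cm$ and $m_\eps\to m$ pointwise for $w\neq0$. Estimate \eqref{eq:apriori} says that $r^\eps\sqrt{m_\eps}$ is bounded in $L^2(Q_T)$. Along a further subsequence it has a weak limit, which we write $r\sqrt m$. With the test function $\phi(t,x,\eps v)$, equation \eqref{eq:weak} reads
\begin{multline*}
\iiint f^\eps\,\big[\pa_t\phi-(-\Delta_w)^s\phi\big](t,x,\eps v)+\iint f_{in}\,\phi(0,x,\eps v)\\
+\iiint(\rho^\eps+r^\eps)\,X\phi\;m_\eps\dd w\dd x\dd t=0.
\end{multline*}

In the first line, the functions evaluated at $\eps v$ are bounded, continuous and compactly supported in $(t,x)$. They converge strongly in $L^2_F$ to their values at $w=0$, and \eqref{eq:cv} applies.

In the second line, $X\phi$ has compact support and is $O(|w|)$, and its even part in $w$ is $O(|w|^2)$. Now $m_\eps$ is even, and $|w|^2m$ is locally integrable because $s<1$. Dominated convergence therefore gives
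\[
X\phi\sqrt{m_\eps}\to X\phi\sqrt m\ \text{ in }L^2_{t,x,w},\qquad\int X\phi\,m_\eps\dd w\to\PV\int X\phi\,m\dd w\ \text{ in }L^2_{t,x}.
\]
We pair these with the weakly convergent sequences $r^\eps\sqrt{m_\eps}$ and $\rho^\eps$.
\end{proof}

Let $\HH=L^2((0,T)\times M)$, with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$. The group $U_\ell$ acts unitarily on $\HH$. Write $r(\ell)\in\HH$ for the function $r(t,x,\ell\omega)$, and put $G(\ell)=\rho+r(\ell)$. Since $m\dd w=\kappa\ell^{-1-2s}\dd\ell\dd\omega$,
\begin{equation}\label{eq:I}
I:=\int_0^\infty\|r(\ell)\|^2\frac{\mathrm d\ell}{\ell^{1+2s}}<\infty.
\end{equation}
In particular, $\ell^{-2s}\|r(\ell)\|^2$ has essential lower limit $0$ both at $\ell=0$ and at $\ell=\infty$.

\begin{lemma}\label{lem:fast}
After modification for a null set of $\ell$, the function $U_{-\ell}G(\ell)$ belongs to $C^1((0,\infty);\HH)$, and
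\begin{gather}
\frac{\mathrm d}{\mathrm d\ell}\Big(\ell^{-2s}U_{-\ell}G(\ell)\Big)=-2s\,\ell^{-1-2s}U_{-\ell}\rho,\label{eq:ode}\\
\ell^{-2s}r(\ell)=2s\int_0^\infty\frac{U_{-\tau}\rho-\rho}{(\ell+\tau)^{1+2s}}\dd\tau.\label{eq:r}
\end{gather}
\end{lemma}

\begin{proof}
Let $h$ be the product of a function in $C_c^\infty(0,T)$ and one in $C_c^\infty(M)$, and let $b\in C_c^\infty(0,\infty)$. By Lemma \ref{lem:flow}, $\phi=b(\ell)U_\ell h$ is a kinetic test function and $X\phi=-\ell b'(\ell)U_\ell h$. Since $\phi$ vanishes near $w=0$, we have $-(-\Delta_w)^s\phi(t,x,0)=2s\int\phi\,m\dd w$. So \eqref{eq:limit} becomes
\[
2s\int_0^\infty b(\ell)\,\langle\rho,U_\ell h\rangle\frac{\mathrm d\ell}{\ell^{1+2s}}=\int_0^\infty b'(\ell)\,\langle G(\ell),U_\ell h\rangle\frac{\mathrm d\ell}{\ell^{2s}}.
\]
These functions $h$ span a dense subspace of $\HH$, so \eqref{eq:ode} holds in the sense of $\HH$-valued distributions. Its right-hand side is continuous, which gives the $C^1$ regularity. By \eqref{eq:I}, $\ell^{-2s}\|G(\ell)\|\to0$ along a sequence $\ell\to\infty$. Integrating \eqref{eq:ode} from $\ell$ to $\infty$ and applying $U_\ell$, we obtain
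\begin{equation}\label{eq:G}
G(\ell)=\int_0^\infty U_{-\tau}\rho\;\frac{2s\,\ell^{2s}\dd\tau}{(\ell+\tau)^{1+2s}}.
\end{equation}
The measure in this integral has mass $1$, and \eqref{eq:r} follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Fix a smooth non-increasing function $\chi$ on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Let $\chi_\delta(\ell)=\chi(\ell/\delta)$. For $\psi\in C_c^\infty([0,T)\times\bO)$, the function $\phi=\psi(t,x)\chi_\delta(|w|)$ is a kinetic test function, and
\[
X\phi=\ell\,\big(\chi_\delta\,\omega\cdot\na\psi-\chi_\delta'\psi\big).
\]
The first term is odd in $\omega$. An integration by parts in $\ell$ therefore gives
\[
\PV\int X\phi\,m\dd w=-\kappa|\Sph|\,\psi\int_0^\infty\frac{\chi_\delta'}{\ell^{2s}}\dd\ell=c|\Sph|\,\psi\int_0^\infty\frac{1-\chi_\delta}{\ell^{1+2s}}\dd\ell.
\]
The last expression is $(-\Delta_w)^s\phi(t,x,0)$. These two terms cancel in \eqref{eq:limit}, leaving
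\begin{multline}\label{eq:slow}
\iint\rho\,\pa_t\psi+\int\rho_{in}\,\psi(0,\cdot)\\
=\kappa\int_0^\delta\chi_\delta'\,\langle r(\ell),\psi\rangle\frac{\mathrm d\ell}{\ell^{2s}}-\kappa\int_0^\delta\chi_\delta\,\langle r(\ell),\omega\cdot\na\psi\rangle\frac{\mathrm d\ell}{\ell^{2s}}.
\end{multline}
By the Cauchy--Schwarz inequality, the last term is at most $C\sqrt I\,\delta^{1-s}\|\na\psi\|$ in absolute value. All terms are continuous in $\psi$ for the $H^1((0,T)\times\Omega)$ norm, so \eqref{eq:slow} extends to $\psi\in\DT$.

By \eqref{eq:r}, the first term on the right is the average of
\[
c\int_0^\infty\frac{\langle\rho,\psi-U_\tau\psi\rangle}{(\ell+\tau)^{1+2s}}\dd\tau
\]
against the probability measure $-\chi_\delta'(\ell)\dd\ell$ on $(0,\delta)$. Since $\rho$ does not depend on $\omega$, Lemma \ref{lem:op} and dominated convergence show that this quantity tends to $\iint\rho\,\DSR\psi$ as $\ell\to0$. Letting $\delta\to0$ in \eqref{eq:slow} gives \eqref{eq:main}.
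\end{proof}

\section{Well-posedness of the specular diffusion equation}\label{sec:wp}

It remains to prove Theorem \ref{thm:wp} and to show that $\rho$ does not depend on the subsequence.

\subsection{The bilinear form and the energy space}

Trajectories are reversible, so $U_{-\tau}\psi(x,\omega)=U_\tau\psi(x,-\omega)$ when $\psi$ does not depend on $\omega$. Together with unitarity this gives, for $u,\psi\in L^2((0,T)\times\Omega)$,
\begin{equation}\label{eq:sym}
\langle U_\tau u-u,U_\tau\psi-\psi\rangle=2\langle u,\psi-U_\tau\psi\rangle.
\end{equation}
Integrating in $\tau$ yields the integration by parts formula of \cite{C}:
\begin{equation}\label{eq:ipp}
\int_0^T\cE(u,\psi)\dd t=\iint u\,\DSR\psi\qquad\text{for }u\in L^2(0,T;\HSR),\ \psi\in\DT.
\end{equation}

We use two standard facts about $H^s(\Omega)$, normed by the $L^2$ norm and the Gagliardo seminorm. It has a bounded extension operator to $H^s(\RR^d)$, and consequently $C_c^\infty(\bO)$ is dense in it; see \cite[Section 5]{DPV}.

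\begin{lemma}\label{lem:Hs}
$\HSR(\Omega)=H^s(\Omega)$ with equivalent norms. The functions in $C_c^\infty(\bO)$ that satisfy the Neumann condition are dense in this space.
\end{lemma}

\begin{proof}
By convexity, $\eta(x,w)=x+w$ whenever $x+w\in\Omega$. So $\cE(u,u)$ controls the square of the Gagliardo seminorm. Conversely, extend $u\in H^s(\Omega)$ to $\RR^d$ and split it at the frequency $|\xi|=1/\ell$. Using \eqref{eq:taylor} for the low frequencies and unitarity for the high ones, we get
\[
\|U_\ell u-u\|^2_{L^2(M)}\le C\int_{\RR^d}\min(1,\ell^2|\xi|^2)\,|\hat u(\xi)|^2\dd\xi.
\]
Integration against $\ell^{-1-2s}\dd\ell$ gives $\cE(u,u)\le C\|u\|_{H^s}^2$.

For the density, extend $n$ smoothly to $\bO$ and take $\zeta\in C_c^\infty(\RR)$ with $\zeta(y)=y$ near $0$. If $\psi\in C_c^\infty(\bO)$ and $\delta$ is small, then $\psi+\delta\,\zeta(\operatorname{dist}(x,\dO)/\delta)\,n\cdot\na\psi$ is smooth and satisfies the Neumann condition. It tends to $\psi$ in $H^1(\Omega)$ as $\delta\to0$.
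\end{proof}

\subsection{Uniqueness for the macroscopic equation}\label{sec:unique}

Let $V=H^s(\Omega)$ and let $u\in L^2(0,T;V)$ satisfy \eqref{eq:var}. By Lemma \ref{lem:Hs}, $\pa_tu=-\cE(u,\cdot)$ in $L^2(0,T;V')$. The Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{T} then says that $u\in C([0,T];L^2(\Omega))$ and
\[
\frac{\mathrm d}{\mathrm dt}\|u\|^2_{L^2(\Omega)}=2\langle\pa_tu,u\rangle_{V',V}=-2\cE(u,u)\le0.
\]
Equation \eqref{eq:var} also gives $u(0)=u_{in}$. Applying this to the difference of two solutions proves uniqueness.

\subsection{Identifying the macroscopic density}

\begin{lemma}\label{lem:finite}
The limit $\rho$ in \eqref{eq:cv} belongs to $L^2(0,T;\HSR(\Omega))$.
\end{lemma}

\begin{proof}
This is the energy estimate for \eqref{eq:ode}. That equation can be written $\ell\frac{\mathrm d}{\mathrm d\ell}(U_{-\ell}G)=2s\,U_{-\ell}r$, so $\ell\frac{\mathrm d}{\mathrm d\ell}\|G\|^2=4s\langle G,r\rangle$. Let $e(\ell)=\ell^{-2s}(\|\rho\|^2-\|G(\ell)\|^2)$. Since $\rho=G-r$,
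\[
e'(\ell)=-2s\,\ell^{-1-2s}\big(\|\rho\|^2-\|G\|^2+2\langle G,r\rangle\big)=-2s\,\ell^{-1-2s}\|r\|^2.
\]
By \eqref{eq:G} we have $\|G\|\le\|\rho\|$, so $e(\infty)=0$ and hence $e\le2sI$. Now \eqref{eq:sym} and \eqref{eq:r} give
\[
2s\int_0^\infty\frac{\|U_\tau\rho-\rho\|^2}{(\ell+\tau)^{1+2s}}\dd\tau=-2\ell^{-2s}\langle r(\ell),\rho\rangle=e(\ell)+\ell^{-2s}\|r(\ell)\|^2.
\]
By \eqref{eq:I}, the last term tends to $0$ along a sequence $\ell\to0$. Monotone convergence gives $\int_0^T\cE(\rho,\rho)\dd t\le cI/2$.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{thm:main} and \ref{thm:wp}]
By \eqref{eq:main}, Lemma \ref{lem:finite} and \eqref{eq:ipp}, every limit point $\rho$ is a solution of \eqref{eq:var} in $L^2(0,T;\HSR)$ with datum $\rho_{in}$. By Section \ref{sec:unique} there is at most one such solution, so the whole family $(f^\eps)$ converges. Existence for an arbitrary $u_{in}\in L^2(\Omega)$ follows by taking $f_{in}=u_{in}F$.
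\end{proof}

The identification in \cite[Section 5.3]{C} goes through uniqueness among all distributional solutions of \eqref{eq:main}. Thanks to Lemma \ref{lem:finite} we do not need that intermediate statement, and we do not prove it.

\begin{rmk}[Absorption]
The absorbing wall of \cite[Theorem 1.3]{C} corresponds to test functions that vanish for $x\in\dO$ and $v\cdot n(x)>0$. The boundary terms in Section \ref{sec:apriori} and Appendix \ref{app} then have the favourable sign, and Lemma \ref{lem:limit} is unchanged. If $\Omega$ is convex and $\psi\in C_c^\infty([0,T)\times\Omega)$, take $\phi=\psi(t,x+w)\chi(|w|/R)$ in \eqref{eq:limit}. The last term is $O(R^{-s})$. Letting $R\to\infty$ shows that every limit point satisfies \eqref{eq:main} with $(-\Delta)^s$ in place of $\DSR$. This is essentially the argument of \cite{CMT,C}, which is already short.
\end{rmk}

\appendix

\section{Uniqueness for the kinetic equation}\label{app}

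This appendix concerns fixed $\eps$. Its only role is to ensure that every weak solution is the one constructed in Proposition \ref{prop:apriori}. We follow the trace method of Mischler \cite{Mi}.

After rescaling $t$ and $x$ we may take $\eps=1$. Let $f$ be a weak solution with $f_{in}=0$, extended by zero outside $Q_T$, and let $Z=\pa_t+v\cdot\na_x-v\cdot\na_v$. In $(-\infty,T)\times\Omega\times\RR^d$,
\[
Zf=q:=d\,f-(-\Delta_v)^sf\in L^2_{t,x}H^{-s}_v.
\]
Put $\bar Q=(-\infty,T)\times\bO\times\RR^d$ and $\Sigma=(-\infty,T)\times\dO\times\RR^d$. For smooth $u$ and $\zeta\in C_c^\infty(\bar Q)$, Green's formula reads
\begin{equation}\label{eq:green}
\int_{\bar Q}\big(\zeta\,Zu+u\,(Z\zeta-d\,\zeta)\big)=\int_\Sigma u\,\zeta\;v\cdot n.
\end{equation}

\emph{Regularisation.} Extend $n$ to a smooth field with bounded derivatives, equal to $-\na\operatorname{dist}(\cdot,\dO)$ in $\Omega$ near $\dO$. Let $\theta_k$ be a standard mollifier in $(t,x,v)$ supported in the ball of radius $1/k$. Set
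\[
f_k(t,x,v)=(\theta_k*f)\big(t,x-2n(x)/k,v\big),
\]
and define $q_k$ in the same way. On a compact subset of $\bar Q$ and for large $k$, these convolutions only involve points where $Zf=q$. We have $f_k\to f$ in $L^2_{t,x}H^s_v$ and $q_k\to q$ in $L^2_{t,x}H^{-s}_v$. The difference $Zf_k-q_k$ is a combination, with locally bounded coefficients, of shifted convolutions of $f$ with
\[
v\cdot\na_x\theta_k,\qquad\na_v\cdot(v\theta_k),\qquad k^{-1}\na_x\theta_k.
\]
These kernels have mean zero, bounded $L^1$ norms and shrinking supports. Hence $Zf_k-q_k\to0$ in $L^2_{loc}(\bar Q)$.

\emph{Trace.} Apply \eqref{eq:green} to $u=(f_k-f_j)^2$, with $\zeta\,v\cdot n$ in place of $\zeta$. The left-hand side tends to $0$ as $j,k\to\infty$. So $f_k\,v\cdot n$ converges in $L^2_{loc}(\Sigma)$ to a limit, which we write $\gamma f\,v\cdot n$. Next take $u=f_k$ and compare the limit with \eqref{eq:weak}. This gives $\int_\Sigma\gamma f\,\zeta\,v\cdot n=0$ for every specular $\zeta$. Thus $\gamma f\,v\cdot n$ is odd under $\mathcal R_x$, which means that $\gamma f$ is specular.

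\emph{Energy.} Let $\beta(y)=\lambda^2(1-\cos(y/\lambda))$. Then $\beta$ is Lipschitz, $\beta'$ is $1$-Lipschitz and $\beta'(0)=0$. Apply \eqref{eq:green} to $u=\beta(f_k)$ with $\zeta$ specular. The right-hand side tends to $\int_\Sigma\beta(\gamma f)\,\zeta\,v\cdot n=0$, and $\beta'(f_k)\rightharpoonup\beta'(f)$ weakly in $L^2_{t,x}H^s_v$. Then let $\lambda\to\infty$, so that $\beta(f)\to f^2/2$ in $L^1$ and $\beta'(f)\rightharpoonup f$ weakly in $L^2_{t,x}H^s_v$. We obtain
\[
\frac12\int_{\bar Q}f^2\,(Z\zeta+d\,\zeta)=\int_{\bar Q}(-\Delta_v)^{s/2}f\;(-\Delta_v)^{s/2}(\zeta f).
\]
Choose $\zeta=e^{-td}a(t)\chi(|x|/R)\chi(|v|/R)$, where $a\in C_c^\infty(-\infty,T)$ is non-negative and is non-increasing on $[0,T)$. Applied to the two cutoffs, $Z$ gives uniformly bounded functions that tend to $0$ pointwise as $R\to\infty$. In the limit,
\[
\int_0^Ta'(t)\,e^{-td}\,\|f(t)\|_{L^2}^2\dd t\ge0.
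\]
So $f(t)=0$ for almost every $t$ with $a'(t)<0$. Since $a$ is arbitrary, $f=0$. \qed

\end{document}
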